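\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\mbf}{\mathbf}
\newcommand{\pa}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\ep}{\epsilon}
\newcommand{\no}{\noindent}
\newcommand{\Om}{\Omega}
\newcommand{\ti}{\tilde}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\om}{\omega}
\newcommand{\nab}{\nabla}
\newcommand{\lw}{\langle w\rangle}

\begin{document}
\title[Sharp boundary asymptotics of the Robin function]{Sharp boundary asymptotics of the Robin function and the curvature of the $\La$-metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\La$ be the Robin function of a smoothly bounded domain $\{\psi<0\}$ in $\mbf C^n$, $n>1$. We show that $\La\psi^{2n-2}=a+b\,\psi^{2n}\log(-\psi)$ with $a,b$ smooth up to the boundary, and that in every dimension the logarithmic term is present for a dense set of domains. This disproves the smoothness conjecture of Levenberg and Yamaguchi. We also find the optimal regularity for boundaries of finite smoothness. It follows that the holomorphic sectional curvature of the $\La$-metric tends to $-1/(n-1)$, in all directions, at every strongly pseudoconvex boundary point of class $C^3$. This is false in the class $C^{2,1}$. Finally, the curvature is constant only on Euclidean balls, and the metric can be incomplete on a pseudoconvex domain with real analytic boundary.
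\end{abstract}

\maketitle

\section{Introduction}

\no Throughout, $n>1$, $m=2n$, and $D\subset\mbf C^n\approx\mbf R^m$ is a bounded domain that is regular for the Dirichlet problem. Write its Green function as
\[
G(x,y)=|x-y|^{2-m}+H(x,y).
\]
The Robin function $\La(x)=H(x,x)$ is negative and real analytic \cite{Y}. We will often use instead the harmonic radius (see \cite{BF})
\[
r=(-\La)^{-1/(m-2)}.
\]
With $\de$ denoting the distance to the boundary, $r=2\de$ on a half space, and $r=1-|z|^2$ on the unit ball. Levenberg and Yamaguchi \cite{LY} proved that if $D$ is smoothly bounded and pseudoconvex, then
\[
ds^2=\sum_{i,j}g_{i\ov j}\,dz_i\otimes d\ov z_j,\qquad g_{i\ov j}=\frac{\pa^2\log(-\La)}{\pa z_i\pa\ov z_j},
\]
is a K\"ahler metric, the $\La$-metric.

\medskip

Borah and Verma \cite[Theorem 1.1]{BV} found the leading term of every derivative of $\La$ at a $C^2$ boundary point. (We quote \cite{BV} by the numbering of its arXiv version.) Lower order terms are governed by the function
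\[
\la=\La\,\psi^{2n-2},
\]
where $\psi$ is a defining function. For smooth $D$, Levenberg and Yamaguchi proved that $\la\in C^2(\ov D)$ and conjectured that $\la\in C^\infty(\ov D)$; see \cite[Section 4]{BV}. Even $C^3$ regularity is recorded as unknown in \cite{B3}. Our first two theorems settle the question. We write $C^{k,0}=C^k$, and $\nu$ is the inner unit normal.

\begin{thm}\label{finite}
Suppose that $\pa D$ is of class $C^{k,\al}$ near $z_0$, where $k\ge1$, $0\le\al\le1$ and $k+\al<2n+1$. Then near $z_0$ the function $r$ is of class $C^{k,\al}$ on $\ov D$, with $r=0$ and $\nab r=2\nu$ on $\pa D$. Moreover, for every $l>k$,
\[
|\nab^l r|=O(\de^{k+\al-l})\quad\text{if }\al>0,\qquad |\nab^l r|=o(\de^{k-l})\quad\text{if }\al=0.
\]
\end{thm}

\no Since $\La=-r^{2-2n}$, the case $k=1$, $\al=0$ already gives the asymptotics of \cite[Theorem 1.1]{BV}, now for $C^1$ boundaries.

Say that two smooth hypersurfaces have contact of order exactly $l$ at a point if, as graphs over a common tangent plane there, they differ by $P(x')+O(|x'|^{l+1})$, where $P\ne0$ is a homogeneous polynomial of degree $l$.

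\begin{thm}\label{expansion}
Let $D$ be $C^\infty$-smoothly bounded with smooth defining function $\psi$.
\begin{enumerate}
\item[(i)] There are $a,b\in C^\infty(\ov D)$ such that $\la=a+b\,\psi^{2n}\log(-\psi)$.
\item[(ii)] If $\pa D$ has contact of order exactly $n+1$ with a sphere or a real hyperplane at $z_0$, then $b(z_0)>0$.
\item[(iii)] Given any $z_0\in\pa D$, one can arrange that $b(z_0)\ne0$ by a perturbation of $\pa D$ that fixes $z_0$, is supported near $z_0$, and is arbitrarily small in $C^\infty$.
\end{enumerate}
\end{thm}

\no Part (ii) applies at $(0,\dots,0,1)$ to the strongly convex real analytic domain $\{|z|<2:\ |z|^2+\tau(\Re z_1)^{n+1}<1\}$, for small $\tau\ne0$. Part (iii), used at a strongly pseudoconvex point, preserves pseudoconvexity. Hence we have:

\begin{cor}
For smoothly bounded $D$, the function $\la$ lies in $C^{2n-1,\al}(\ov D)$ for all $\al<1$. For every $n>1$ there is a $C^\infty$-dense set of smoothly bounded pseudoconvex domains for which $\la\notin C^{2n-1,1}(\ov D)$, and therefore $r\notin C^{2n,1}(\ov D)$.
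\end{cor}

\no So the conjecture is false, and the range in Theorem \ref{finite} cannot be enlarged. The existence of some expansion with a logarithm comes from Boutet de Monvel's calculus \cite{BM}, which Engli\v s \cite{E} used in the same way for the Poisson and harmonic Bergman kernels. What needs a separate argument is the order at which the logarithm enters, and the fact that it does enter in every dimension.

\medskip

Next consider the holomorphic sectional curvature
\[
R(z,v)=\frac{R_{i\ov jk\ov l}\,v^i\ov v^jv^k\ov v^l}{(g_{i\ov j}v^i\ov v^j)^2},\qquad
R_{i\ov jk\ov l}=-\frac{\pa^2g_{i\ov j}}{\pa z_k\pa\ov z_l}+g^{p\ov q}\,\frac{\pa g_{i\ov q}}{\pa z_k}\,\frac{\pa g_{p\ov j}}{\pa\ov z_l}.
\]
Let $v_N$ be the complex normal component of $v$ at the boundary point nearest to $z$. On a strongly pseudoconvex domain, $R(z,v_N)\to-1/(n-1)$ as $z$ tends to the boundary along a normal line \cite[Theorem 1.6]{BV}. Borah \cite{B2} allowed any approach when the boundary is $C^\infty$. Tangential directions were left open in \cite[Remark 5.9]{BV}. For these the answer depends on the smoothness of the boundary.

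\begin{thm}\label{curv}
Suppose that $\pa D$ is $C^2$ and strongly pseudoconvex near $z_0$. Then $ds^2$ is positive definite near $z_0$, and the following hold as $z\to z_0$ in $D$.
\begin{enumerate}
\item[(i)] If $\pa D$ is $C^3$ near $z_0$, then $R(z,v)\to-1/(n-1)$ uniformly in $v\ne0$.
\item[(ii)] If $\pa D$ is $C^{k,\al}$ near $z_0$, with $k\in\{2,3\}$ and $0<\al\le1$, then uniformly in $v\ne0$,
\[
R(z,v)=-1/(n-1)+O(\de^{k+\al-3}).
\]
\item[(iii)] With no further smoothness, $R(z,v)\to-1/(n-1)$ uniformly in the vectors $v\ne0$ with $|v_N|\ge\de^{1/4}|v|$.
\end{enumerate}
Conversely, for $k,\al$ as in {\rm (ii)} and any $c\in\mbf R$, there are a strongly convex $C^{k,\al}$ domain, an inner normal line and a complex tangential vector $v$ such that along this line
\begin{equation}\label{sharp}
R(z,v)=-1/(n-1)+(c+o(1))\,\de^{k+\al-3}.
\end{equation}
\end{thm}

\no Thus the limit can be any real number on a $C^{2,1}$ domain, and the curvature can be unbounded on a $C^{2,\al}$ domain with $\al<1$.

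By \cite[Theorem 1.7]{BV}, a smooth strongly convex domain on which $R$ is a negative constant is biholomorphic to the ball. We remove the convexity, replace the equality by an inequality, and identify the domain itself.

\begin{thm}\label{rigid}
Let $D$ be a bounded domain with $C^2$ boundary on which $ds^2$ is positive definite, for instance a smoothly bounded pseudoconvex domain. The following are equivalent:
\begin{enumerate}
\item[(i)] $R(z,v)\le-1/(n-1)$ for all $z\in D$ and $v\ne0$;
\item[(ii)] $R$ is constant;
\item[(iii)] $D$ is a Euclidean ball.
\end{enumerate}
\end{thm}

Lastly, the $\La$-metric is complete on smooth strongly pseudoconvex domains and on smooth convex domains \cite{LY}. Whether it is complete on every smoothly bounded pseudoconvex domain is the first problem listed in \cite[Section 7]{BV}. A real analytic variant of the worm domain of Diederich and Forn\ae ss \cite{DF} shows that it is not.

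\begin{thm}\label{worm}
The domain
\[
D=\Big\{z_1\ne0:\ \big|z_n+e^{i\log|z_1|^2}\big|^2+\big(\log|z_1|^2\big)^4+\sum_{1<j<n}|z_j|^2<1\Big\}
\]
is bounded and pseudoconvex with smooth real analytic boundary, and its $\La$-metric is incomplete.
\end{thm}

\section{Localisation and perturbation of the Green function}

\no Write $x=(x',x_m)$ and $e=(0,\dots,0,1)$. Let $c_m$ be $m-2$ times the area of the unit sphere, so that $-\Delta|x|^{2-m}$ is $c_m$ times the Dirac mass. For $f\in C^1(\mbf R^{m-1})$ with $f(0)=0$ and bounded gradient, let $\Om_f=\{x_m>f(x')\}$. Let $G_f$ be its Green function, vanishing at infinity, and $H_f$ the regular part. Thus $G_0$ belongs to the half space $\mathcal H=\{x_m>0\}$. With $f_\ep(x')=f(\ep x')/\ep$ we have
\begin{equation}\label{scale}
\ep^{m-2}H_f(\ep x,\ep y)=H_{f_\ep}(x,y).
\end{equation}

\begin{lem}\label{local}
Let $D_1,D_2$ be bounded regular domains or graph domains which coincide near a boundary point $z_0$. Then $H_{D_1}(x,y)-H_{D_2}(x,y)$ is bounded for $x,y$ near $z_0$. If the boundary is $C^2$ near $z_0$, this difference is $O(\de(x)\de(y))$.
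\end{lem}

\begin{proof}
The difference $E=G_{D_1}-G_{D_2}$ is symmetric, harmonic in each variable, and vanishes on the common boundary. Also $|E|\le|x-y|^{2-m}$. Apply the maximum principle in $x$ on the intersection of $D_1$ with a small ball about $z_0$, with $y$ in the concentric ball of half the radius. This shows that $E$ is bounded. In the $C^2$ case, the exterior ball barrier in $x$ gives $|E|\le C\de(x)$ on a smaller ball. The same barrier in $y$ then gives $|E|\le C\de(x)\de(y)$.
\end{proof}

We now flatten $\Om_f$. Fix a smooth function $\theta$ equal to $0$ on $B(e,1/2)$ and to $1$ outside $B(e,3/4)$. If $|\nab f|\le\eta$ with $\eta$ small, then $\Phi(w)=w+\theta(w)f(w')e$ is a bi-Lipschitz diffeomorphism of $\mathcal H$ onto $\Om_f$. It turns $\Delta u=0$ into $\operatorname{div}((I+B)\nab u)=0$, where
\begin{equation}\label{defB}
B=\mathcal B(\xi)=\xi_mI-e\,\xi^T-\xi\,e^T+\frac{|\xi|^2}{1+\xi_m}\,ee^T,\qquad \xi=\nab(\theta f).
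\end{equation}
The matrix $B$ is symmetric, vanishes on $B(e,1/2)$, and satisfies $|B|\le C\eta$.

Let $\Pi$ be the orthogonal projection of $L^2(\mathcal H,\mbf R^m)$ onto the closure of $\{\nab\varphi:\varphi\in C_c^\infty(\mathcal H)\}$. After reflection across $\pa\mathcal H$, it is a matrix of second order Riesz transforms. So it is bounded on $L^2$ of any Muckenhoupt $A_2$ weight that is even in $w_m$, with a bound depending only on the $A_2$ constant \cite{CF}. Put
\[
\lw=\max(1,|w|),\qquad \mu=\min(1,\ep\lw),\qquad X_s=\{V:\lw^sV\in L^2(\mathcal H)\}.
\]
Fix $s_0\in[n-1/2,n)$. For $|s|\le s_0$ and $0<\ep<1$, the weights $\lw^{2s}$ and $\mu^{2s}$ are truncations of multiples of $|w|^{2s}$, so their $A_2$ constants are uniformly bounded. We take $\eta=\eta(s_0)$ so small that $\|\Pi B\|\le1/2$ for all these weights. Then $(I+\Pi B)^{-1}$ is given by its Neumann series and has norm at most $2$.

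For $x\in U=B(e,1/4)$, let $V_x(w)=\nab_wG_0(w,x)$ if $|w-e|>1/2$, and $V_x(w)=0$ otherwise. Then
\begin{equation}\label{Vx}
|V_x(w)|\le C\lw^{-m},
\end{equation}
so $x\mapsto V_x$ is a bounded harmonic map of $U$ into $X_s$ for every $s<n$. Put $W_x=(I+\Pi B)^{-1}V_x$, and let $\langle\cdot,\cdot\rangle$ be the $L^2$ pairing.

\begin{lem}\label{pert}
For $x,y\in U$,
\begin{equation}\label{formula}
H_f(x,y)-H_0(x,y)=-c_m^{-1}\langle BW_y,V_x\rangle.
\end{equation}
If $\ti B,\ti W_x$ correspond to a second function $\ti f$ with $|\nab\ti f|\le\eta$, then
\begin{equation}\label{diff}
H_{\ti f}(x,y)-H_f(x,y)=-c_m^{-1}\langle(\ti B-B)W_y,\ti W_x\rangle.
\end{equation}
\end{lem}

\begin{proof}
The function $u(w)=G_f(\Phi(w),y)-G_0(w,y)$ is harmonic on $B(e,1/2)$, vanishes on $\pa\mathcal H$, and is $O(|w|^{2-m})$ at infinity. By Caccioppoli's inequality it has finite energy. It satisfies
\[
\langle\nab u,\nab\varphi\rangle=-\langle B(V_y+\nab u),\nab\varphi\rangle
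\]
for test functions $\varphi$ and their limits in energy. Thus $\nab u=-\Pi B(V_y+\nab u)$, that is, $V_y+\nab u=W_y$. Now let $\varphi$ be $G_0(\cdot,x)$ with its pole radially mollified. The left side becomes $c_mu(x)$, which proves \eqref{formula}. Formula \eqref{diff} follows from the identity
\[
\ti B(I+\Pi\ti B)^{-1}-B(I+\Pi B)^{-1}=(I+\ti B\Pi)^{-1}(\ti B-B)(I+\Pi B)^{-1}.\qedhere
\]
\end{proof}

\no We will use repeatedly that a uniform bound for a function on $U\times U$ that is harmonic in each variable gives bounds for all its derivatives on compact subsets.

\section{Boundary behaviour of $\La$}

\no Let $k,\al$ be as in Theorem \ref{finite}, and put $N=k-1$. Set $\gamma=\al$ if $\al>0$, and $\gamma=1/2$ if $\al=0$. Then $s=(N+\gamma)/2<n$, and we choose $s_0\ge s$.

Consider $f\in C^{k,\al}$ with $f(0)=0$, $\nab f(0)=0$, $|\nab f|\le\eta$ and with $\nab f,\dots,\nab^kf$ bounded. Suppose that $\nab^kf$ has a bounded nondecreasing modulus of continuity $\om$, with $\om(t)\ge\min(t,1)$ and $\om(t)\le Ct^\al$. Define
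\[
\kappa(\ep)=\sup_{\tau\ge1}\tau^{-\gamma}\om(\ep\tau).
\]
Then $\kappa(\ep)\ge\ep$. Also $\kappa(\ep)=O(\ep^\al)$ if $\al>0$, and $\kappa(\ep)=o(1)$ if $\al=0$.

\begin{prop}\label{exp}
Uniformly on $U\times U$,
\[
H_{f_\ep}=H_0+\sum_{j=1}^N\ep^jH^{(j)}+O\big(\ep^N\kappa(\ep)\big).
\]
Each $H^{(j)}$ is a universal polynomial in the derivatives of $f$ at $0$ of order at most $j+1$, whose coefficients are bounded functions on $U\times U$, harmonic in each variable. The error constant depends only on the bounds assumed for $f$.
\end{prop}

\begin{proof}
Let $B_\ep$ be the matrix \eqref{defB} for $f_\ep$, and put $t=\ep\lw$. Taylor's formula gives matrices $B_j(w)$, polynomial in the derivatives of $f$ at $0$ of order at most $j+1$, such that $|B_j|\le C\lw^j$ and
\begin{equation}\label{taylor}
\Big|B_\ep-\sum_{j=1}^l\ep^jB_j\Big|\le Ct^l\om(t)\le C\ep^l\kappa(\ep)\lw^{l+\gamma},\qquad0\le l\le N.
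\end{equation}
For $t\ge1$ this holds simply because $B_\ep$ is bounded and $\om(t)\ge1$. Define recursively
\[
Y_0=V_y,\qquad Z_j=\sum_{i=1}^jB_iY_{j-i},\qquad Y_j=-\Pi Z_j\qquad(1\le j\le N).
\]
Since $|s-j|\le s$, induction shows that $Y_j$ and $Z_j$ are bounded in $X_{s-j}$. With $Y=\sum_{j=0}^N\ep^jY_j$ we have
\[
B_\ep Y=\sum_{j=1}^N\ep^jZ_j+E,\qquad E=\sum_{j=0}^N\ep^j\Big(B_\ep-\sum_{i=1}^{N-j}\ep^iB_i\Big)Y_j.
\]
Because $(N-j+\gamma)-s=s-j$, estimate \eqref{taylor} gives $\|E\|_{X_{-s}}\le C\ep^N\kappa(\ep)$. Now $(I+\Pi B_\ep)Y=V_y+\Pi E$, so $W_y=Y-(I+\Pi B_\ep)^{-1}\Pi E$. Hence
\[
\Big\|B_\ep W_y-\sum_{j=1}^N\ep^jZ_j\Big\|_{X_{-s}}\le C\ep^N\kappa(\ep).
\]
Pair this with $V_x\in X_s$ and use \eqref{formula}. The claim follows with $H^{(j)}=-c_m^{-1}\langle Z_j,V_x\rangle$.
\end{proof}

\no {\it Proof of Theorem \ref{finite}:} The Robin function is invariant under rigid motions of $\mbf R^m$. So we may assume that $z_0=0$ and that $D$ coincides near $0$ with $\Om_f$, where $f\in C^{k,\al}$ has compact support and arbitrarily small gradient. For $q\in\pa D$ near $0$, choose rotations $O_q$ depending continuously on $q$, with $O_qe=\nu(q)$. By the implicit function theorem, $O_q^{-1}(\Om_f-q)$ is the graph domain of a function $f^q$ which satisfies the hypotheses of Proposition \ref{exp} uniformly in $q$. Its $k$-jet at $0$ is continuous in $q$.

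After the scaling \eqref{scale}, the error in Lemma \ref{local} is $O(\ep^m)$ if $k\ge2$, and $O(\ep^{m-2})$ if $k=1$. In both cases it is $O(\ep^N\kappa(\ep))$. Restrict Proposition \ref{exp} to the diagonal, change sign, and raise to the power $-1/(m-2)$. We get
\begin{equation}\label{rexp}
r(q+\ep O_qx)=\sum_{j=1}^k\ep^jr_j^q(x)+O\big(\ep^k\kappa(\ep)\big)
\end{equation}
in $C^l(B(e,1/8))$ for every $l$, uniformly in $q$. Here $r_1^q=2x_m$, and $r_j^q$ is a universal polynomial in the $k$-jet of $f^q$ at $0$, with coefficients smooth in $x$.

We claim that $r_j^q(x)$ is a homogeneous polynomial of degree $j$ in $x$. As it depends only on a jet, we may assume for this purpose that $q=0$, $O_0=I$ and $f$ is $C^\infty$. Then $O_q$ can be chosen smooth in $q$, and
\[
\ti r(q+t\nu(q))=\sum_{j=1}^kt^jr_j^q(e)
\]
defines a smooth function in a full neighbourhood of $0$. By \eqref{rexp} at $x=e$, we have $r-\ti r=o(\de^k)$. Therefore $\sum_j\ep^jr_j^0(x)=\ti r(\ep x)+o(\ep^k)$, and Taylor's formula for $\ti r$ proves the claim.

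Every $z\in D$ near $0$ has the form $q+\ep\nu(q)$ with $\ep=\de(z)$. Differentiate \eqref{rexp} $l$ times at $x=e$. In the rotated frame,
\[
\nab^lr(z)=\sum_{l\le j\le k}\ep^{j-l}\,\nab^lr_j^q(e)+O\big(\ep^{k-l}\kappa(\ep)\big).
\]
For $l\le k$, this shows that $\nab^lr$ extends continuously to the boundary, with $\nab r=2\nu$ there. For $l>k$ the sum is empty and we get the stated bounds. If $\al>0$, the bound $|\nab^{k+1}r|\le C\de^{\al-1}$ gives $\nab^kr\in C^{0,\al}$ by the Hardy--Littlewood lemma. \qed

\medskip

\no {\it Proof of Theorem \ref{expansion}(i):} The operator with kernel $H$ is a constant multiple of the composition of the Newtonian potential, restriction to $\pa D$, and harmonic extension. So it is a classical singular Green operator of order $-2$ and class $0$; see \cite{BM}, \cite[Chapters 10, 11]{Gr} or \cite[Sections 2, 3]{E}. Here is what we use. In boundary coordinates $(y,t)$ with $t=-\psi$, up to a smooth Jacobian factor and an added function smooth up to the boundary,
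\[
H(y,t;y',t')=\int_{\mbf R^{m-1}}e^{i(y-y')\cdot\zeta}\,p(y,t,t',\zeta)\,d\zeta,\qquad p\sim\sum_{j\ge0}p_j.
\]
The $p_j$ are smooth for $t,t'\ge0$, and rapidly decreasing in $(t,t')$ with all derivatives. They satisfy
\[
p_j(y,t/\tau,t'/\tau,\tau\zeta)=\tau^{-1-j}p_j(y,t,t',\zeta)\qquad(\tau\ge1,\ |\zeta|\ge1).
\]
Derivatives of order $l$ in $(y,t,t')$ of $p-\sum_{j<J}p_j$ are $O((1+|\zeta|)^{l-1-J})$.

On the diagonal, this remainder contributes a function of class $C^{J-m}$, and the region $|\zeta|\le1$ contributes a smooth function. Let $\phi_j(y,u)$ be the integral of $p_j(y,u,u,\zeta)$ over $|\zeta|=1$. The remaining contribution of $p_j$ is
\[
\int_1^\infty\tau^{m-3-j}\phi_j(y,t\tau)\,d\tau=t^l\int_t^\infty u^{-l-1}\phi_j(y,u)\,du,\qquad l=j+2-m.
\]
If $l<0$, this is $t^{2-m}$ times a smooth function. If $l\ge0$, Taylor expansion of $\phi_j$ at $u=0$ shows that it is a smooth function plus $\be_l(y)\,t^l\log t$, with $\be_l$ smooth. By Borel's lemma there is a smooth function with Taylor series $\sum\be_l(y)t^l$. Since $J$ is arbitrary, a partition of unity now gives
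\[
\la=a+\be\,\psi^{m-2}\log(-\psi),\qquad a,\be\in C^\infty(\ov D).
\]
By Theorem \ref{finite} with $k=m$, the function $\la=-(\psi/r)^{m-2}$ lies in $C^{m-1}(\ov D)$. This forces $\be$ to vanish to second order on $\pa D$. So $\be=b\psi^2$ with $b$ smooth. \qed

\section{The logarithmic term}

\no Let $f\in C_c^\infty(\mbf R^{m-1})$ with $f(0)=0$, $\nab f(0)=0$ and small gradient. Compare $\Om_f$ with a smoothly bounded domain that coincides with it near $0$. By Lemma \ref{local} and Theorem \ref{expansion}(i),
\begin{equation}\label{bf}
H_{f_\ep}(e,e)=\ep^{m-2}H_f(\ep e,\ep e)=p_f(\ep)+b_f\,\ep^m\log\ep+O(\ep^m),
\end{equation}
where $p_f$ is a polynomial of degree less than $m$. For any such domain and any defining function, $b(0)$ is a positive multiple of $b_f$.

\begin{prop}\label{positive}
If $f(y)=P(y)+O(|y|^{n+2})$, where $P\ne0$ is a homogeneous polynomial of degree $n+1$, then $b_f>0$.
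\end{prop}

\begin{proof}
Write $x=(y,t)$ and $d=(\ep^2+|y|^2)^{1/2}$, and let
\[
\Gamma(x)=|x-\ep e|^{2-m}-|x+\ep e|^{2-m}.
\]
The graph of $f$ lies in the cone $|t|\le|y|/2$. In this cone
\begin{equation}\label{cone}
|\Gamma|\approx\ep|t|\,d^{-m},\qquad|\nab_y\Gamma|\le C\ep|t|\,d^{-m-1},\qquad|\nab^j\Gamma|\le C_j\,\ep\,d^{1-m-j}.
\end{equation}
The function $u=\Gamma-G_f(\cdot,\ep e)$ is harmonic in $\Om_f$, equals $\Gamma$ on the boundary, and decays like $|x|^{2-m}$. We have $H_f(\ep e,\ep e)=-(2\ep)^{2-m}-u(\ep e)$, and by Green's formula
\begin{equation}\label{green}
c_mu(\ep e)=\int_{\pa\Om_f}u\,\pa_\nu(\Gamma-u)\,dS=I_1+I_2,
\end{equation}
where
\[
I_1=\int_{\pa\Om_f}\Gamma\,\pa_\nu\Gamma\,dS,\qquad I_2=\int_{\Om_f}|\nab u|^2.
\]
We show that $I_1$ contains no logarithm and that $I_2\approx\ep^2\log(1/\ep)$.

By the divergence theorem, $I_1=\int\int_0^{f(y)}|\nab\Gamma|^2\,dt\,dy$. The integrand is even in $t$ and equals $4(m-2)^2\ep^2d^{-2m}$ at $t=0$. So by \eqref{cone},
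\[
I_1=4(m-2)^2\ep^2\int f(y)\,d^{-2m}\,dy+O\Big(\ep^2\int|f(y)|^3|y|^{-2m-2}\,dy\Big).
\]
The last integral converges, because its integrand is $O(|y|^{1-n})$ and has compact support. In the first integral only the even part of $f$ contributes. Since $m$ is even, this part is a sum of homogeneous polynomials of degrees $j\le m$, plus $O(|y|^{m+2})$. The remainder and the region $|y|>1$ contribute $O(\ep^2)$. A polynomial of degree $j\le m$ is integrable against $d^{-2m}$ over $\mbf R^{m-1}$, and contributes a constant multiple of $\ep^{j+1-m}+O(\ep^2)$. Thus $\ep^{m-2}I_1$ is a polynomial in $\ep$ of degree less than $m$, plus $O(\ep^m)$.

Now let $\phi(y)=\Gamma(y,f(y))$, which has compact support. By \eqref{cone}, $|\nab\phi|+|\phi|/d\le C\ep\,d^{-n}$. Fix $\chi\in C_c^\infty(\mbf R)$ with $\chi(0)=1$. Dirichlet's principle, with the competitor $\phi(y)\chi((t-f(y))/d)$, gives
\[
I_2\le C\ep^2\int_{\operatorname{supp}f}d^{1-2n}\,dy\le C\ep^2\log(1/\ep).
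\]
For the lower bound put $v(y,t)=u(y,t+f(y))$. Integrating $\pa_t(v^2/|x|)$ over $\mathcal H$ and using Hardy's inequality, we find
\[
\int\frac{\phi(y)^2}{|y|}\,dy\le C\int_{\mathcal H}|\nab v|^2\le CI_2.
\]
By \eqref{cone}, the left side is at least
\[
c\,\ep^2\int_{\ep<|y|<1}f(y)^2|y|^{-4n-1}\,dy=c\,\ep^2\Big(\log(1/\ep)\int_{|y|=1}P^2\,dS+O(1)\Big).
\]
Hence $I_2\approx\ep^2\log(1/\ep)$. Comparing \eqref{green} with \eqref{bf} gives $b_f>0$.
\end{proof}

\no {\it Proof of Theorem \ref{expansion}(ii):} For a hyperplane this is Proposition \ref{positive}. For a sphere, let $\iota$ be inversion in the unit sphere centred at the antipode $z^*$ of $z_0$. By Lemma \ref{local} we may change $D$ away from $z_0$ so that $z^*\notin\ov D$. The Kelvin transform gives
\[
\La_{\iota(D)}(\iota(x))=|x-z^*|^{2m-4}\La_D(x),
\]
so the sign of $b$ on the boundary is preserved. Since $\iota$ maps the sphere to a hyperplane and preserves the order of contact, we are back in the first case. \qed

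\medskip

\no {\it Proof of Theorem \ref{expansion}(iii):} Let $f^0$ describe $\pa D$ near $z_0=0$, and let $f^1$ satisfy the hypothesis of Proposition \ref{positive}, both with compact support and gradient at most $\eta$. For $0\le\tau\le1$ put $f^\tau=(1-\tau)f^0+\tau f^1$ and $F(\tau,\ep)=H_{(f^\tau)_\ep}(e,e)$. We claim that
\begin{equation}\label{tau}
|\pa_\tau^{m+1}F|\le C\ep^m.
\end{equation}

The field $\xi$ in \eqref{defB} is affine in $\tau$ and is $O(\mu)$. So $|B|\le C\mu$, and $B^{(j)}=\pa_\tau^jB$ satisfies $|B^{(j)}|\le C\mu^j$. Let $S=(I+\Pi B)^{-1}\Pi$ and $W=W_e=V_e-SBV_e$. By \eqref{diff}, $\pa_\tau F=-c_m^{-1}\langle B^{(1)}W,W\rangle$. Also $\pa_\tau W=-SB^{(1)}W$ and $\pa_\tau S=-SB^{(1)}S$. Hence $\pa_\tau^{m+1}F$ is a linear combination of terms
\[
\big\langle B^{(j_1)}SB^{(j_2)}\cdots SB^{(j_l)}W,\,W\big\rangle,\qquad j_i\ge1,\quad j_1+\dots+j_l=m+1.
\]
Write $\|V\|_\sigma=\|\mu^\sigma V\|_{L^2}$ and $s=n-1/2$. The operator $S$ is uniformly bounded for $\|\cdot\|_\sigma$ when $|\sigma|\le s$. By \eqref{Vx}, $\|V_e\|_{s+1}\le C\ep^n$, and therefore $\|W\|_{s+1}\le C\ep^n$. Multiplication by $B^{(j)}$ lowers the index $\sigma$ by $j$. As $m+1=2s+2$, the product above carries the index $s+1$ to $-s-1$, and $S$ acts only at indices in $[-s,s]$. So each term is at most $C\|W\|_{s+1}^2$, which proves \eqref{tau}.

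By \eqref{bf} and \eqref{tau}, all equally spaced differences of order $m+1$ of $\tau\mapsto b_{f^\tau}$ vanish. Thus for each integer $J>m$, the sequence $b_{f^{j/J}}$, $0\le j\le J$, is a polynomial in $j$ of degree at most $m$. It is nonzero at $j=J$, hence also at some $j\le m$. So $b_{f^\tau}\ne0$ for some $\tau\le m/J$. Replace the graph of $f^0$ by that of $f^0+\tau\chi(f^1-f^0)$, with $\chi$ a fixed cutoff equal to $1$ near $0$, and take $J$ large. \qed

\section{Calculation of the holomorphic sectional curvature}

\no Put $\rho=-r$ and $h_{i\ov j}=g_{i\ov j}/(2n-2)$, so that $h$ has potential $-\log(-\rho)$. With $\mathcal L_\rho$ the Levi form,
\begin{equation}\label{h}
h(v)=h_{i\ov j}v^i\ov v^j=\frac{\mathcal L_\rho(v)}{r}+\frac{|\pa\rho(v)|^2}{r^2}.
\end{equation}
Let $\pa_j=\pa/\pa z_j$ and $\pa_v=\sum v^j\pa_j$, and let $\pa_0$ and $\ov\pa_0$ denote the identity operator. Consider the matrix $\mathcal M=(\pa_p\ov\pa_q\rho)_{0\le p,q\le n}$, which is invertible wherever $h$ is nondegenerate. Define
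\[
Q(v)=\pa_v^2\ov\pa_v^2\rho-\sum_{p,q=0}^n(\pa_v^2\ov\pa_q\rho)\,(\mathcal M^{-1})_{qp}\,(\pa_p\ov\pa_v^2\rho).
\]
The following is a version of a calculation of Klembeck \cite{K} and of Cheng and Yau \cite{CY}.

\begin{lem}\label{Q}
Wherever $h$ is positive definite,
\[
R(z,v)=-\frac1{n-1}-\frac{Q(v)}{(2n-2)\,r\,h(v)^2}.
\]
\end{lem}

\begin{proof}
Let $\mathcal N$ be the matrix $(L\ov{L'}\rho)$, with $L,L'$ running through $\pa_0,\dots,\pa_n,\pa_v^2$. Then $Q=\det\mathcal N/\det\mathcal M$. Replace $\rho$ by $|F|^2\rho$, with $F$ holomorphic and nonzero. Then $\mathcal N$ becomes $T\mathcal NT^*$, with $T$ lower triangular and all diagonal entries equal to $F$. So $Q/\rho$ and $h$ are unchanged.

We may therefore assume that $\rho=-1$, $\pa_i\rho=0$ and $\pa_i\pa_j\rho=0$ at the given point. There $\mathcal M=\operatorname{diag}(-1,(h_{i\ov j}))$. Up to order five the potential equals $(\rho+1)+(\rho+1)^2/2$. Its third derivatives are those of $\rho$, and $\pa_v^2\ov\pa_v^2$ of it equals $\pa_v^2\ov\pa_v^2\rho+2h(v)^2$. So the holomorphic sectional curvature of $h$ is $-2-Q(v)/h(v)^2$. Divide by $2n-2$.
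\end{proof}

\no {\it Proof of Theorem \ref{curv}:} By Theorem \ref{finite}, $\rho$ is a $C^2$ defining function near $z_0$, and $r\approx\de$. Strong pseudoconvexity has two consequences near $z_0$. First, $\mathcal M^{-1}$ is bounded, since $\det\mathcal M(z_0)$ is a nonzero multiple of the Levi determinant. Second, $\mathcal L_\rho(v)+C|\pa\rho(v)|^2\ge c|v|^2$. As $|\pa\rho(v)|=|v_N|+O(\de|v|)$, formula \eqref{h} gives
\[
h(v)\ge c\big(\de^{-1}|v|^2+\de^{-2}|v_N|^2\big).
\]
In particular $h$ is positive definite, and by Lemma \ref{Q},
\begin{equation}\label{master}
\Big|R(z,v)+\frac1{n-1}\Big|\le C\de\,\big(1+|\nab^3r|^2+|\nab^4r|\big)\bigg(\frac{\de|v|^2}{\de|v|^2+|v_N|^2}\bigg)^2.
\end{equation}
By Theorem \ref{finite}, the factor $1+|\nab^3r|^2+|\nab^4r|$ is $o(\de^{-1})$ in case (i), $O(\de^{k+\al-4})$ in case (ii), and $o(\de^{-2})$ in case (iii). The last factor of \eqref{master} is always at most $1$, and is at most $\de$ in case (iii). This proves (i), (ii) and (iii).

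\medskip

For \eqref{sharp}, let $\be=k+\al\in(2,4]$, $x_1=\Re z_1$, $x_m=\Im z_n$, and $F(x')=\tau|x_1|^\be$ with $\tau\in\mbf R$. Near $0$ the ball $B(e,1)$ coincides with some $\Om_f$. Let $\ti f=f+\chi F$, where $\chi$ is a radial cutoff at a small scale. Since $\be>2$, this is a $C^2$-small change, and applying it to the ball gives a strongly convex $C^{k,\al}$ domain $D$.

Apply \eqref{diff} to $f_\ep$ and $\ti f_\ep$, and put $s=(\be-1)/2\le n-1/2$. The matrices $\ep^{1-\be}(\ti B-B)$ are $O(\lw^{2s})$. They converge pointwise to
\[
\dot B=\xi_mI-e\xi^T-\xi e^T,\qquad\xi=\nab(\theta F).
\]
By \eqref{Vx} and dominated convergence, $BV_x$ and $\ti BV_x$ tend to $0$ in $X_s$. So $W_x$ and $\ti W_x$ tend to $V_x$ in $X_s$, uniformly for $x\in U$. Hence, uniformly on $U\times U$,
\[
\ep^{1-\be}(H_{\ti f_\ep}-H_{f_\ep})(x,y)\to-c_m^{-1}\langle\dot BV_y,V_x\rangle.
\]
With $u=G_0(\cdot,x)$ and $u'=G_0(\cdot,y)$, the pairing equals $\int_{\mathcal H}\xi\cdot T$, where
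\[
T=(\nab u\cdot\nab u')\,e-u_{w_m}\nab u'-u'_{w_m}\nab u.
\]
This field is divergence free away from the poles. There is no contribution from infinity because $\be<m+1$. So the pairing equals $\int_{\pa\mathcal H}F\,u_{w_m}u'_{w_m}$, as in Hadamard's formula.

Now set $y=x$ and use $u_{w_m}=2(m-2)x_m|w-x|^{-m}$ on $\pa\mathcal H$. Together with Lemma \ref{local} and the formula for the ball, this gives
\[
\rho(\ep x)=|\ep x-e|^2-1+\ep^\be\big(\dot\rho(x)+o(1)\big)\quad\text{in }C^4\text{ near }x=e,
\]
where
\[
\dot\rho(x)=C_1\int_{\mbf R^{m-1}}\frac{F(x'+x_mw')}{(1+|w'|^2)^m}\,dw'=C_2\,\tau\int_{\mbf R}|x_1+x_mt|^\be\varphi(t)\,dt.
\]
Here $\varphi(t)=(1+t^2)^{-n-1}$ and $C_1,C_2>0$. Three integrations by parts give
\[
\frac{\pa^4\dot\rho}{\pa x_1^4}(e)=C_2\tau\int|t|^\be\varphi^{(4)}(t)\,dt=C_2\tau\,\be(\be-1)(\be-2)\int|t|^{\be-3}|\varphi'(t)|\,dt,
\]
which is a positive multiple of $\tau$.

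Take $z=\ep e$ and $v=(1,0,\dots,0)$. The function $\dot\rho$ does not depend on $\Im z_1$, so $\pa_v^2\ov\pa_v^2\rho=(C_3\tau+o(1))\ep^{\be-4}$ with $C_3>0$. Also $\pa_v^2\ov\pa_q\rho=O(\ep^{\be-3})$, so the sum in $Q(v)$ is $O(\ep^{2\be-6})=o(\ep^{\be-4})$. Finally $r\sim2\ep$ and $h(v)\sim1/(2\ep)$. Lemma \ref{Q} now gives \eqref{sharp} with $c=-C_3\tau/(n-1)$. \qed

\section{Domains with constant holomorphic sectional curvature}

\no Theorem \ref{rigid} follows by comparing a lower and an upper bound for $h$. The lower bound may be viewed as a Newtonian relative of Suita's planar inequality, proved by B\l ocki \cite{Bl}, although the proofs are unrelated.

\begin{prop}\label{suita}
Let $D\subset\mbf R^m$ be a bounded $C^2$ domain, $m\ge4$. Then
\[
\Delta(-\La)\ge2m(m-2)\,(-\La)^{m/(m-2)}.
\]
If equality holds at a point $p$, then $D$ is a ball centred at $p$.
\end{prop}

\no We need an energy inequality that is a limiting case of results of Carrillo and Shu \cite[Remark 5.8]{CS} and of Frank and Matzke \cite[Theorem 1]{FM}. We include the short proof.

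\begin{lem}\label{riesz}
Let $\mu$ be a compactly supported probability measure on $\mbf R^m$, $m\ge4$, with $M=\int|x|^2d\mu>0$. Then
\[
I(\mu):=\iint|x-y|^{4-m}\,d\mu\,d\mu\ge\frac4m\,M^{2-m/2}.
\]
\end{lem}

\begin{proof}
This is trivial for $m=4$. Let $m>4$ and scale so that $M=1$. Let $\sigma$ be the uniform probability measure on the unit sphere and $u(x)=\int|x-y|^{4-m}d\sigma(y)$. Then $u$ is radial, $u(0)=1$, and $\Delta u=-2(m-4)\min(1,|x|^{2-m})$. Hence $u\ge1-\frac{m-4}m|x|^2$, with equality on the closed unit ball. In particular $I(\sigma)=4/m$. The Riesz kernel is positive definite, so $I(\mu)\ge2\int u\,d\mu-I(\sigma)\ge4/m$.
\end{proof}

\no {\it Proof of Proposition \ref{suita}:} Translate and scale so that $p=0$ and $\La(0)=-1$. For signed measures let $U^\tau(x)=\int|x-a|^{2-m}d\tau(a)$, and let $(\tau,\tau')=\int U^\tau d\tau'$ be the energy inner product, with norm $\|\cdot\|$. Harmonic measure $\om_x$ satisfies $U^{\om_x}(a)=|x-a|^{2-m}$ on $\pa D$. Therefore $K(x,y):=-H(x,y)=(\om_x,\om_y)$. Also $U^\tau(x)=(\om_x,\tau)$ for any $\tau$ of finite energy on $\pa D$. Applying the Cauchy--Schwarz inequality to difference quotients of $\om_x$, we get
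\begin{equation}\label{cs}
\Big|\frac{\pa U^\tau}{\pa x_j}(0)\Big|^2\le\frac{\pa^2K}{\pa x_j\pa y_j}(0,0)\,\|\tau\|^2.
\end{equation}
As $K$ is harmonic in each variable, $\sum_j\pa^2K/\pa x_j\pa y_j(0,0)=\frac12\Delta(-\La)(0)$.

Put $\om=\om_0$ and $a^*=a/|a|^2$. Let $\mu$ be the image of $|a|^{2-m}d\om(a)$ under $a\mapsto a^*$. It is a probability measure because $\La(0)=-1$, and its second moment is $M=\int|a|^{-m}d\om$. Take $d\tau_j=a_j^*\,d\om$. Then
\[
\sum_j\frac{\pa U^{\tau_j}}{\pa x_j}(0)=(m-2)M.
\]
Using $2a^*\cdot b^*=|a^*|^2+|b^*|^2-|a^*-b^*|^2$ and $|a-b|=|a|\,|b|\,|a^*-b^*|$, we also find
\[
\sum_j\|\tau_j\|^2=\iint\frac{a^*\cdot b^*}{|a-b|^{m-2}}\,d\om\,d\om=M-\tfrac12I(\mu).
\]
By Lemma \ref{riesz}, the right side is at most
\[
M^2\Big(M^{-1}-\frac2mM^{-m/2}\Big)\le\frac{m-2}m\,M^2,
\]
and the last inequality is strict unless $M=1$. Now \eqref{cs} and the Cauchy--Schwarz inequality in $j$ give
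\[
(m-2)^2M^2\le\frac12\Delta(-\La)(0)\cdot\frac{m-2}m\,M^2,
\]
which is the claim.

If equality holds, then $\int|a|^{-m}d\om=\int|a|^{2-m}d\om=\int d\om=1$. By the equality case of Jensen's inequality, $|a|=1$ on the support of $\om$, which is $\pa D$. So $D$ is the unit ball. \qed

\medskip

The upper bound is obtained by the method of the Ahlfors--Schwarz lemma, applied to covectors.

\begin{lem}\label{schwarz}
Under hypothesis {\rm (i)} of Theorem \ref{rigid}, $h(v)\le|v|^2/r^2$ on $D$.
\end{lem}

\begin{proof}
Let $\ell$ be the largest eigenvalue of $(r^2h_{i\ov j})$. By \eqref{h} and Theorem \ref{finite}, $\ell$ is continuous on $\ov D$ and equals $\sum|\pa_jr|^2=1$ on $\pa D$. Note that $\ell$ is the maximum of $r^2|\vartheta|^2/|\vartheta|_h^2$ over nonzero $(1,0)$-covectors $\vartheta$, where $|\cdot|$ is the Euclidean norm.

Fix $\ep>0$ and suppose that $\log\ell+\ep|z|^2$ has a maximum at $p\in D$. Choose holomorphic normal coordinates $\zeta$ for $h$ at $p$ such that $d\zeta_1$ is a maximising covector at $p$. Then
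\[
u=\log r^2+\log|d\zeta_1|^2-\log|d\zeta_1|_h^2+\ep|z|^2
\]
has a local maximum at $p$. Apply $\pa^2/\pa\zeta_1\pa\ov\zeta_1$ at $p$. The first term gives $-2$. The second, $\log\sum_j|\pa\zeta_1/\pa z_j|^2$, is plurisubharmonic. The third gives $\pa^2h_{1\ov1}/\pa\zeta_1\pa\ov\zeta_1=-(2n-2)R(p,\pa/\pa\zeta_1)\ge2$. The fourth gives a positive number. The sum is positive, a contradiction. So the maximum is attained on $\pa D$, and letting $\ep\to0$ gives $\ell\le1$.
\end{proof}

\no {\it Proof of Theorem \ref{rigid}:} On a ball, $r$ is a Hermitian quadratic polynomial, so $Q=0$ and (iii) implies (ii). Assume (ii). A point of $\pa D$ farthest from the origin is strongly pseudoconvex, so the constant is $-1/(n-1)$ by Theorem \ref{curv}(iii). Thus (i) holds.

Assume (i), and let $p$ be a point where $r$ attains its maximum. Then $\nab\La(p)=0$, and Proposition \ref{suita} gives
\[
\sum_jh_{j\ov j}(p)=\frac{\Delta(-\La)(p)}{4(m-2)(-\La(p))}\ge\frac n{r(p)^2}.
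\]
Lemma \ref{schwarz} gives the reverse inequality. So equality holds in Proposition \ref{suita}, and $D$ is a ball. \qed

\section{An incomplete $\La$-metric and concluding remarks}

\no {\it Proof of Theorem \ref{worm}:} Write locally $z_1=e^{\zeta/2}$ with $\zeta=s+it$, so that $s=\log|z_1|^2$. Let $z''=(z_2,\dots,z_{n-1})$ and
\[
\psi=|z_n+e^{is}|^2+s^4+|z''|^2-1.
\]
The set $D=\{\psi<0\}$ is connected and relatively compact in $\{z_1\ne0\}$. The critical points of $\psi$ have $z_n=-e^{is}$, $z''=0$ and $s=0$, and there $\psi=-1$. So $\pa D$ is smooth and real analytic. The local defining function
\[
e^t\psi=\big(|z_n|^2+|z''|^2\big)\,|e^{-i\zeta/2}|^2+2\Re\big(z_ne^{-i\zeta}\big)+s^4e^t
\]
is plurisubharmonic, so $D$ is pseudoconvex.

Consider the holomorphic curve $\Psi(\zeta)=(e^{\zeta/2},0,\dots,0,-e^{i\zeta})$. Since
\[
\psi\circ\Psi=-2e^{-t}+e^{-2t}+s^4,
\]
the path $t\mapsto\Psi(it)$, $t\ge1$, lies in $D$ and leaves every compact subset. By Theorem \ref{expansion}(i), $\la\in C^3(\ov D)$. By Theorem \ref{finite}, $\la=-|\pa\psi|^{m-2}$ on $\pa D$, where $|\pa\psi|^2=\sum|\pa_j\psi|^2$. Hence near $\pa D$,
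\[
\frac{\log(-\La)}{m-2}=-\log(-\psi)+\log|\pa\psi|+\psi\,u
\]
with $u$ of class $C^2$ up to the boundary.

We show that each of these three terms, composed with $\Psi$, has Laplacian $O(e^{-t})$ along $s=0$. The first becomes $t-\log(2-e^{-t}-s^4e^t)$, for which this is clear. For the second, note that $\Psi$ differs from $\Psi_0(\zeta)=(e^{\zeta/2},0,\dots,0)$ by $O(e^{-t})$ in $C^2$, and that $|\pa\psi|^2\circ\Psi_0=1+16s^6e^{-s}$. For the third, $\psi\circ\Psi$ and its derivatives of order at most two are $O(e^{-t})$ along $s=0$, while those of $u\circ\Psi$ are bounded.

The squared speed of the path in the $\La$-metric is therefore
\[
\tfrac14\Delta\big(\log(-\La)\circ\Psi\big)(it)=O(e^{-t}).
\]
So the path has finite length, and the metric is incomplete. \qed

\medskip

The path above approaches the boundary tangentially and has infinite Euclidean length. This is consistent with \cite{LY}, where curves that approach the boundary non-tangentially, or that have finite Euclidean length, are shown to be infinitely long in the $\La$-metric. We have not characterised the pseudoconvex domains on which the metric is complete.

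Two other questions remain. Theorem \ref{expansion} shows that $\la$ fails to be smooth for a dense set of domains, but we do not know whether $\la\in C^\infty(\ov D)$ forces every component of $\pa D$ to be a sphere. Nor do we know whether Euclidean balls are the only domains on which the $\La$-metric is K\"ahler--Einstein.

\end{document}
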